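\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\pr}{pr}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\G{\mathbb{G}}
\def\P{\mathbb{P}}
\newcommand{\calo}{\mathcal{O}}
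\newcommand{\call}{\mathcal{L}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sx}{\mathsf{x}}
\numberwithin{equation}{section}

\begin{document}

\title[Cox rings of spaces of rational curves in flag varieties]
{On Cox rings of the spaces of parametrized rational curves in flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sections of every Weil divisor on the normalized Drinfeld compactification of the space of morphisms from $\P^1$ to a flag variety $G/P$, for simple groups of all types and in every characteristic. The answer is a positive sum over the lattice points of an explicit polytope. This gives the effective cones of these spaces and of hyperquot schemes, in closed form when $P$ is maximal. It also shows that their Cox rings are finitely generated.
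\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Let $G$ be a simple and simply connected group over an algebraically closed field $k$. Let $T\subset B\subset P$ be a maximal torus, a Borel subgroup and a proper parabolic subgroup. We write $\alpha_i,\alpha_i^\vee,\omega_i$ $(i\in I)$ for the simple roots, simple coroots and fundamental weights, and $J\subset I$ for the set corresponding to the Levi subgroup $L$ of $P$. For positive integers $d=(d_i)_{i\notin J}$, the morphisms $\P^1\to G/P$ of degree $d$ form a smooth variety
\[
M_P=\Mor_d(\P^1,G/P)\ \subset\ \prod_{i\notin J}\P\bigl(V_i\otimes H^0(\calo_{\P^1}(d_i))\bigr),
\]
where $V_i$ is the Weyl module of highest weight $\omega_i$. Its closure is Drinfeld's space of quasimaps. We denote the normalization of the closure by $X_P$.

When $G/P$ is a Grassmannian, $X_P$ is resolved by a Quot scheme, whose birational geometry is well understood. Its nef cone was computed by Str\o mme \cite{St}, its effective cone by Jow \cite{Jo}, and its stable base loci by Venkatram \cite{Ve}. Ito \cite{It} constructed all its small $\Q$-factorial modifications, and proved that it is a log Fano Mori dream space. For curves of higher genus, see \cite{GI}. These varieties have Picard number at most two.

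Much less is known for other targets. In type $A$, Venkatram \cite{Ve} found the ample cones of the hyperquot schemes, and their effective cones in some cases. For general $G$, Braverman and Finkelberg \cite{BF} and Kato \cite{Ka} related the sections of the nef line bundles coming from the ambient product to representations of current algebras. These line bundles span a proper subspace of $\Cl(X_P)_\Q$ in general; for a Grassmannian they give a single ray.

\vspace{2mm}
In this paper we determine all complete linear systems on $X_P$. We begin with $P=B$. In this case we write $M,X$ for $M_B,X_B$, and we write the degree as $\beta=\sum\beta_i\alpha_i^\vee$. Let $H_i$ be the hyperplane class of the $i$-th factor. The quasimaps whose $i$-th component has a base point form a prime divisor $\Delta_i$ on $X$. For $\nu,\kappa\in\Z^I$, set
\[
D(\nu,\kappa)=\sum\nu_iH_i-\sum\kappa_i\Delta_i .
\]
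Let $(\ ,\ )$ be the invariant form on the coroot lattice for which short coroots have square $2$, and put $t_i=(\alpha_i^\vee,\alpha_i^\vee)/2\in\{1,2,3\}$.

\begin{defn}\label{def_adm}
Let $\Sigma=\{(i,r)\mid i\in I,\ 1\le r\le\beta_i\}$. We call $i$ the \emph{color} of $a=(i,r)$, and write $\alpha_a,t_a,\nu_a,\kappa_a$ for $\alpha_i,t_i,\nu_i,\kappa_i$. For $\lambda\in\R^\Sigma$ and $a,b\in\Sigma$, set
\[
e_{ab}(\lambda)=(\alpha_a^\vee,\alpha_b^\vee)\min\Bigl\{\frac{\lambda_a}{t_a},\frac{\lambda_b}{t_b}\Bigr\},
\qquad
m_a=\nu_a-\sum_{b\in\Sigma}e_{ab}(\lambda).
\]
These are integers if $\lambda$ and $\nu$ are integral. We say that $\lambda$ is \emph{admissible} for $(\nu,\kappa)$ if
\begin{itemize}
\item[i)] $\lambda$ is \emph{ordered}, that is, $\lambda_{i,1}\ge\dots\ge\lambda_{i,\beta_i}$ for all $i$,
\item[ii)] $\lambda_{i,\beta_i}\ge\kappa_i$ for all $i$,
\item[iii)] $m_a\ge0$ for all $a$.
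\end{itemize}
A \emph{block} of $\lambda$ is a maximal subset $K\subset\Sigma$ on which the color and $\lambda_a$ are constant. We denote by $m_K$ the common value of $m_a$ on $K$.
\end{defn}

Each $m_a$ is concave and piecewise linear on the set of ordered $\lambda$. Hence the real triples $(\nu,\kappa,\lambda)$ with $\lambda$ admissible form a convex rational polyhedral cone $\mathcal C$. For a dominant weight $\mu$, let $\nabla(\mu)=H^0(G/B,\calo(\mu))$, with the convention $\nabla(\omega_i)=V_i^\vee$. The group $\SL_2$ acts on $X$ by reparametrization.

\begin{thm}\label{thm_B}
Assume $\beta_i>0$ for all $i$.
\begin{enumerate}
\item $\Cl(X)$ is generated by the $H_i$ and $\Delta_i$, with the single relation $\sum t_i\Delta_i\sim\sum(\beta,\alpha_i^\vee)H_i$.
\item For all $\nu,\kappa\in\Z^I$, the character of the $G\times\SL_2$-module $H^0(X,D(\nu,\kappa))$ is
\begin{equation}\label{eq_main}
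\sum_{\lambda}\ \ch\nabla\Bigl(\sum_i\nu_i\omega_i-\sum_a\lambda_a\alpha_a\Bigr)\ \prod_K\ch\Sym^{|K|}\bigl(\Sym^{m_K}k^2\bigr).
\end{equation}
Here $\lambda\in\Z^\Sigma$ runs over the admissible vectors, and $K$ over the blocks of $\lambda$.
\item As a $G$-module, $H^0(X,D(\nu,\kappa))$ has a good filtration, that is, a filtration with quotients of the form $\nabla(\mu)$.
\end{enumerate}
\end{thm}

No positivity is assumed on the divisor, and it need not be $\Q$-Cartier. The dimension of every linear system is thus independent of the characteristic.

\vspace{2mm}
Next, let $P$ be arbitrary. Choose $\beta$ such that
\begin{equation}\label{eq_lift}
\beta_i=d_i\quad(i\notin J),\qquad(\beta,\alpha_j^\vee)>0\quad(j\in J).
\end{equation}
Then all $\beta_i$ are positive, and there is a projection $\pr:X\to X_P$. Let $J_1,\dots,J_n$ be the connected components of $J$, and let $J'$ be the set of nodes outside $J$ which are adjacent to $J$. For a coweight $\gamma$, let $\gamma^s$ be its orthogonal projection to the span of the coroots of $J_s$. Set
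\[
\Theta_s=\sum_{j\in J_s}t_j\Delta_j-\sum_{i\in I}(\beta^s,\alpha_i^\vee)H_i .
\]
We will see that on $M_P$ this is a positive multiple of the theta class (the inverse determinant of cohomology) of the $s$-th simple factor of $L$.

\begin{thm}\label{thm_P}
The pullback gives an injection
\[
\pr^*:\Cl(X_P)\to\Cl(X)/\langle\Delta_i\mid i\in J'\rangle,
\]
and the following hold.
\begin{enumerate}
\item Over $\Q$, its image is spanned by the $H_i$ $(i\notin J)$, the $\Delta_i$ $(i\notin J\cup J')$ and $\Theta_1,\dots,\Theta_n$.
\item If $\pr^*D=D(\nu,\kappa)$, then $H^0(X_P,D)$ has a good filtration. Its character is given by \eqref{eq_main}, with condition \textup{ii)} omitted for $i\in J'$.
\end{enumerate}
\end{thm}

For example, let $G/P$ be the quadric threefold, so that $G$ has type $B_2$ with $\alpha_1$ long. Take $d=2$, $\beta=2\alpha_1^\vee+2\alpha_2^\vee$ and $D=2H_1$. The admissible vectors are $(0,0;0,0)$, $(1,0;0,0)$ and $(1,1;2,0)$, and we get $h^0=6\cdot14+3\cdot10+1=115$. This is the number of quadrics on a complete intersection of five quadrics in $\P^{14}$.

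Formula \eqref{eq_main} also gives the sections of all line bundles on hyperquot schemes, and hence their effective cones (Proposition \ref{prop_HQ}). For $X_P$ the effective cone is as follows.

\begin{thm}\label{thm_eff}
\begin{enumerate}
\item A class $D\in\Cl(X_P)_\R$ lies in $\Eff(X_P)$ if and only if $\pr^*D=D(\nu,\kappa)$ for some $(\nu,\kappa,\lambda)\in\mathcal C$.
\item Assume that $I\setminus J=\{o\}$ and $J\neq\emptyset$, so that $1\le n\le3$. Put $\varpi_s=-(\alpha_o^\vee)^s$. Let $\eta_s$ be the smallest dominant coweight of $J_s$ which is congruent to $d\varpi_s$ modulo the coroot lattice of $J_s$. Then $\Eff(X_P)$ is the simplicial cone
\[
\Eff(X_P)=\sum_{s=1}^n\R_{\ge0}\bigl(\Theta_s+(\eta_s,\varpi_s)H_o\bigr).
\]
\end{enumerate}
\end{thm}

For a Grassmannian, a factor $\SL_r$ of $L$ gives $(\eta_s,\varpi_s)=\lceil d/r\rceil-d/r$, and we recover the cone of \cite{Jo} and \cite{It}.

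\begin{cor}\label{cor_MDS}
The Cox ring of $X_P$ is finitely generated. Thus $X_P$ has a small $\Q$-factorialization which is a Mori dream space in the sense of \cite{HK}. Moreover, $X_P$ is log Fano, and it is globally $F$-regular if $k$ has positive characteristic.
\end{cor}

\begin{rem}
The $m_a$ are the vacancy numbers of the fermionic formulas of Kirillov and Reshetikhin \cite{HKOTY}. For $\kappa=0$ and $\beta\to\infty$, formula \eqref{eq_main} becomes the fermionic formula for global Weyl modules. This limiting case is known in characteristic zero; see \cite{AK}, \cite{DK} and \cite{BF}. We do not use it.

The coordinates and the factorization in Section \ref{sec_coord} are standard \cite{FM}, \cite{BFGM}, \cite{BDF}. Over $\mathbb C$, Proposition \ref{prop_lead} is a form of the monopole filtration on Coulomb branches \cite{BFN}, \cite{NW}. We give direct proofs because we need these facts in positive characteristic. They show that \eqref{eq_main} is an upper bound, similar to the one of Cavey \cite{Ca} for Hilbert schemes of toric surfaces. The main new step is Proposition \ref{prop_lift}, where a Frobenius splitting is used to show that the bound is attained. It is close in spirit to the valuative independence theorems of \cite{CMMM} and \cite{BL}, but does not rely on them.
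\end{rem}

\begin{rem}
Theorem \ref{thm_P} determines the fixed part of every linear system, since an effective divisor $E$ is contained in all members of $|D|$ exactly when $h^0(D-E)=h^0(D)$. Unlike \cite{It}, we do not locate the walls inside the movable cone, and we do not describe the birational models as moduli spaces.
\end{rem}

In Section \ref{sec_coord} we introduce coordinates on the space $Z$ of based maps. In Section \ref{sec_fun} we describe the regular functions on $Z$ and construct a Frobenius splitting. Theorem \ref{thm_B} is proved in Section \ref{sec_div} and Theorem \ref{thm_P} in Section \ref{sec_proj}. Section \ref{sec_cones} contains the proofs of Theorem \ref{thm_eff} and Corollary \ref{cor_MDS}. The characteristic of $k$ is arbitrary unless we specify it.

\section{Coordinates on the space of based maps}\label{sec_coord}

In this section we allow $\beta_i=0$. Put $N=\sum\beta_i$. Let $U^+$ and $U$ be the unipotent radicals of $B$ and of the opposite Borel subgroup. Let $\varphi_i:\SL_2\to G$ be the homomorphism of the root $\alpha_i$, and let $\sx_i:\G_a\to U$ be its restriction to the lower unipotent matrices. Let $\chi_i:U\to\G_a$ be the homomorphism with $\chi_i\circ\sx_i=\mathrm{id}$ which is trivial on the other root subgroups. Fix highest weight vectors $v_i\in V_i$ and a coordinate $z$ on $\P^1$.

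A point of $M$ is a tuple of $V_i$-valued forms of degrees $\beta_i$. We denote their highest weight coordinates by $Q_i$. The morphism takes values in the open cell $U\cong UB/B$ exactly outside the zeros of $\prod Q_i$.

Let $Z=Z^\beta\subset M$ be the space of morphisms which send $\infty$ to $B/B$. Since the tangent bundle of $G/B$ is globally generated, $Z$ is smooth of pure dimension $2N$. A point of $Z$ over a ring $\Lambda$ consists of
\begin{itemize}
\item monic polynomials $Q_i\in\Lambda[z]$ of degrees $\beta_i$, and
\item a morphism $u:\P^1_\Lambda\setminus\{\prod Q_i=0\}\to U$ with $u(\infty)=1$,
\end{itemize}
such that each $Q_i\,uv_i$ extends to a nowhere vanishing $V_i$-valued function on $\A^1_\Lambda$. Let $\A^\beta$ be the affine space of the tuples $(Q_i)$.

\begin{lem}\label{lem_fact}
Let $\beta=\beta'+\beta''$. Over the open subset of $\A^{\beta'}\times\A^{\beta''}$ where $\prod Q'_i$ and $\prod Q''_i$ are coprime, the pullback of $Z^\beta$ is isomorphic to $Z^{\beta'}\times Z^{\beta''}$. Under this isomorphism $\chi_i(u)=\chi_i(u')+\chi_i(u'')$.
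\end{lem}

\begin{proof}
Let $D',D''$ be the zero divisors of $\prod Q'_i$ and $\prod Q''_i$. Write $U(D)$ for the group of morphisms $\P^1_\Lambda\setminus D\to U$ with value $1$ at $\infty$. The multiplication $U(D'')\times U(D')\to U(D'+D'')$ is bijective. For $\G_a$ in place of $U$ this is the partial fraction decomposition, and the general case follows by induction along a central series.

Thus we can write $u=g''u'=g'u''$ uniquely with $g',u'\in U(D')$ and $g'',u''\in U(D'')$. Since $g''$ is regular along $D'$, the condition on $u$ along $D'$ is equivalent to that on $u'$, and similarly along $D''$. Conversely, $u'$ and $u''$ determine $g',g''$, and hence $u$, by the equation $u'(u'')^{-1}=(g'')^{-1}g'$. The last assertion follows from the uniqueness of partial fractions.
\end{proof}

If $\beta_j=0$, then $uv_j=v_j$. So $u$ takes values in the Levi subgroup of the support of $\beta$. In particular,
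\begin{equation}\label{eq_rank1}
Z^{r\alpha_i^\vee}=\{\,u=\sx_i(R/Q_i)\mid\deg R<r,\ R\text{ and }Q_i\text{ are coprime}\,\}.
\end{equation}
Let $\fS=\prod\fS_{\beta_i}$ be the group of permutations of $\Sigma$ which preserve colors. Writing $Q_i=\prod_r(z-w_{i,r})$, we have $\A^\beta=\A^\Sigma/\fS$. Let $C\subset\A^\Sigma$ be the open set where all $w_a$ are distinct. By Lemma \ref{lem_fact} and \eqref{eq_rank1},
\begin{equation}\label{eq_chart}
Z\times_{\A^\beta}C\cong C\times\G_m^\Sigma,\qquad\chi_i(u)=\sum_r\frac{y_{i,r}}{z-w_{i,r}},
\end{equation}
where the $y_a$ are the coordinates on $\G_m^\Sigma$. All of this is defined over $\Z$.

We also need the matrix description of $Z$ from \cite{BFN}. Let $g\in G(\Lambda[z])$, and suppose that the highest weight coordinate $Q_i$ of $gv_i$ is monic of degree $\beta_i$ for all $i$. The $Q_i$ are units in $\Lambda((z^{-1}))$, so over this ring we have
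\[
g=u\cdot\prod\alpha_i^\vee(Q_i)\cdot u^+\qquad(u\in U,\ u^+\in U^+).
\]
We call $g$ \emph{normalized} if $u$ and $u^+$ are defined over $\Lambda[[z^{-1}]]$ and are equal to $1$ modulo $z^{-1}$. By the induction in Lemma \ref{lem_fact}, there are unique elements of $U(\Lambda[z])$ and $U^+(\Lambda[z])$ which normalize $g$ by left and right multiplication. This changes $\chi_i(u)$ only by a polynomial.

\begin{lem}\label{lem_Z}
\begin{enumerate}
\item $Z$ represents the functor of normalized elements, and $Z$ is affine.
\item The fibers of $Z\to\A^\beta$ have dimension at most $N$, and $Z$ is irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A normalized $g$ gives a point of $Z$, since $gv_i=Q_i\,uv_i$. Conversely, the vectors $Q_i\,uv_i$ define a morphism $\A^1_\Lambda\to G/U^+$. It lifts to $G$ because $\A^1_\Lambda$ is affine, and exactly one lift is normalized. Being normalized is a closed condition. So $Z$ is a scheme of finite type which is closed in the ind-affine ind-scheme $G[z]$, and therefore it is affine.

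(2) By Lemma \ref{lem_fact} it is enough to consider the fiber over $Q_i=z^{\beta_i}$. The map $u\mapsto z^{-\beta}u^{-1}$ injects this fiber into the affine Grassmannian. The image lies in the intersection of the $U^+((z))$-orbit of the base point with the $U((z))$-orbit of $z^{-\beta}$. This intersection of semi-infinite orbits has dimension $N$; see \cite[Theorem 3.2]{MV}, and \cite[Sections 5, 6]{BFGM}, \cite[Section 5.3]{Zh} for positive characteristic. It follows that every component of $Z$ dominates $\A^\beta$, and $Z$ is irreducible by \eqref{eq_chart}.
\end{proof}

\section{Regular functions on $Z$}\label{sec_fun}

Let $A=k[Z]$ and $\call=k[C][y_a^{\pm1}\mid a\in\Sigma]$. By \eqref{eq_chart} we have $A\subset\call^{\fS}$. We write $f\in\call$ as $\sum f_\lambda(w)y^\lambda$, and set $\Supp f=\{\lambda\mid f_\lambda\ne0\}$.

\subsection{Conditions along the diagonals}
For $a\ne b$, let $\calo_{ab}$ be the local ring of $k[w]$ at the prime $(w_a-w_b)$, and $\ord_{ab}$ its valuation. Put $Z_{ab}=Z\times_{\A^\beta}\Spec\calo_{ab}$. By Lemma \ref{lem_Z}, no divisor of $Z$ lies over a subset of codimension two. As $Z$ is normal and $\A^\Sigma\to\A^\beta$ is faithfully flat, an element of $\call^\fS$ lies in $A$ if and only if it is regular on every $Z_{ab}$. By Lemma \ref{lem_fact}, $Z_{ab}$ is a base change of $Z^{\alpha_a^\vee+\alpha_b^\vee}$ times the torus with coordinates $y_c$ $(c\ne a,b)$.

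\begin{defn}
Let $A'$ be the space of all $f\in\call^\fS$ which satisfy the following.
\begin{itemize}
\item[(a)] If $a,b$ have different colors, then $\ord_{ab}f_\lambda\ge e_{ab}(\lambda)$ for all $\lambda$.
\item[(b)] If $a\ne b$ have the same color, then $f$ lies in the ring
\[
A_{ab}=\calo_{ab}\bigl[\,y_a+y_b,\ (w_a-w_b)y_a,\ \rho_{ab}^{-1},\ y_c^{\pm1}\ (c\ne a,b)\,\bigr],
\]
where $\rho_{ab}=(w_a-w_b)^2y_ay_b$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem_local}
We have $A\subset A'$, with equality if $G$ is simply laced.
\end{lem}

\begin{proof}
Suppose that $a,b$ have the same color. In \eqref{eq_rank1} we have $R=(y_a+y_b)(z-w_a)+(w_a-w_b)y_a$, and the resultant is $R(w_a)R(w_b)=-\rho_{ab}$. Hence $Z_{ab}=\Spec A_{ab}$.

Suppose that $a,b$ have colors $i\ne j$. Consider
\[
g=\varphi_i\begin{pmatrix}z-w_a&-s_a^{-1}\\ s_a&0\end{pmatrix}
\varphi_j\begin{pmatrix}z-w_b&-s_b^{-1}\\ s_b&0\end{pmatrix},
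\qquad(w_a,w_b,s_a,s_b)\in\A^2\times\G_m^2.
\]
The root subgroups of $\alpha_i$ and $-\alpha_j$ commute. So the $T$-part of $g$ is $\alpha_i^\vee(z-w_a)\alpha_j^\vee(z-w_b)$, and the $U$-part is
\[
\sx_i\Bigl(\frac{s_a}{z-w_a}\Bigr)\,\sx_j\Bigl(\frac{s_b(z-w_a)^{-\langle\alpha_j,\alpha_i^\vee\rangle}}{z-w_b}\Bigr).
\]
Normalizing $g$, we obtain a morphism $\A^2\times\G_m^2\to Z^{\alpha_i^\vee+\alpha_j^\vee}$ with $y_a=s_a$ and $y_b=s_b(w_b-w_a)^{-\langle\alpha_j,\alpha_i^\vee\rangle}$. The pullback of $f\in A$ is regular, and thus
\[
\ord_{ab}f_\lambda\ge\langle\alpha_j,\alpha_i^\vee\rangle\lambda_b=(\alpha_i^\vee,\alpha_j^\vee)\lambda_b/t_b .
\]
The same holds with $a$ and $b$ exchanged. Since $(\alpha_i^\vee,\alpha_j^\vee)\le0$, this is (a).

Now let $G$ be simply laced. We check that (a) implies regularity on $Z_{ab}$. If $i,j$ are not adjacent, then $Z^{\alpha_i^\vee+\alpha_j^\vee}=Z^{\alpha_i^\vee}\times Z^{\alpha_j^\vee}$ and $y_a,y_b$ are units, so this is clear. If they are adjacent, $u$ is a lower unipotent matrix in $\SL_3$ with entries
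\[
u_{21}=\frac{y_a}{z-w_a},\qquad u_{32}=\frac{y_b}{z-w_b},\qquad u_{31}=\frac{y_{ab}}{z-w_a}.
\]
The regularity of $(z-w_b)(u_{21}u_{32}-u_{31})$ means that $y_ay_b=(w_a-w_b)y_{ab}$. The non-vanishing conditions say that $(y_a,y_{ab})\ne0\ne(y_b,y_{ab})$, so $y_{ab}$ is a unit. A term which satisfies (a) is an $\calo_{ab}$-multiple of a product of $y_a$, $y_b$, $y_{ab}^{\pm1}$ and $y_c^{\pm1}$, and hence it is regular.
\end{proof}

\subsection{Leading terms}
Order $\Sigma$ first by color and then by $r$, and give $\Z^\Sigma$ the lexicographic order. The \emph{leading exponent} of $f\ne0$ is the largest element of $\Supp f$. If $f$ is $\fS$-invariant, it is an ordered vector. For an ordered $\lambda\in\Z^\Sigma$, let $\fS_\lambda$ be its stabilizer and $\Pi_\lambda$ the convex hull of $\fS\lambda$. Then $\lambda$ is the largest point of $\Pi_\lambda$. The rational function
\[
\Phi_\lambda=\prod_{a<b}(w_a-w_b)^{e_{ab}(\lambda)}
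\]
is $\fS_\lambda$-invariant, because $e_{ab}(\lambda)=2\min\{\lambda_a,\lambda_b\}$ is even when $a,b$ have the same color.

\begin{prop}\label{prop_lead}
\begin{enumerate}
\item If $f\in A'$ has leading exponent $\lambda$, then $f_\lambda\in k[w]^{\fS_\lambda}\Phi_\lambda$.
\item For every ordered $\lambda\in\Z^\Sigma$ and $g\in k[w]^{\fS_\lambda}$, there is $f\in A$ with $\Supp f\subset\Pi_\lambda$ and $f_\lambda=g\Phi_\lambda$. For $g\in\Z[w]^{\fS_\lambda}$, it can be given by a formula over $\Z$ which does not depend on $k$.
\item $A=A'$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By (a), it remains to show $\ord_{ab}f_\lambda\ge2\lambda_b$ for $a<b$ of the same color. The ring $A_{ab}$ is graded by the degrees in the $y_c$ and by the total degree in $y_a,y_b$. Let $f'$ be the homogeneous part of $f$ which contains $f_\lambda y^\lambda$. By the maximality of $\lambda$ and the symmetry of $f$, the exponents of $y_a$ and $y_b$ in $f'$ are at least $\lambda_b$. Hence
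\[
h=f'\rho_{ab}^{-\lambda_b}\prod_{c\ne a,b}y_c^{-\lambda_c}
\]
is a polynomial over $k(w)$ in $\xi=y_a+y_b$ and $\xi'=(w_a-w_b)y_a$. It also lies in $\calo_{ab}[\xi,\xi',\rho_{ab}^{-1}]$, and the polynomial $\rho_{ab}=\xi'((w_a-w_b)\xi-\xi')$ is primitive. By Gauss's lemma, $h\in\calo_{ab}[\xi,\xi']\subset\calo_{ab}[y_a,y_b]$. This gives the inequality.

(2) We use the following fact, which holds over $\Z$. The ring $k[w]^{\fS_\lambda}$ is generated by the coefficients of the polynomials
\begin{equation}\label{eq_seg}
(z-w_{i,1})\cdots(z-w_{i,r}),\qquad\text{where }r=\beta_i\text{ or }\lambda_{i,r}>\lambda_{i,r+1}.
\end{equation}
Indeed, for each block $K$, the polynomial $\prod_{a\in K}(z-w_a)$ is one of these or a quotient of two of them.

First let $G$ be simply laced. For an ordered $\epsilon\in\{0,1\}^\Sigma$ and $g\in k[w]^{\fS_\epsilon}$, set
\[
\tau_\epsilon(g)=\sum_{\sigma\in\fS/\fS_\epsilon}\sigma(g\Phi_\epsilon y^\epsilon).
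\]
Each term satisfies (a). To check (b), note that all coefficients lie in $\calo_{ab}$, and that the terms containing $y_ay_b$ are multiples of $\rho_{ab}$. The terms containing exactly one of $y_a,y_b$ come in pairs exchanged by the transposition of $a$ and $b$. Such a pair has the form
\[
hy_a+h'y_b=h'(y_a+y_b)+\frac{h-h'}{w_a-w_b}\,(w_a-w_b)y_a,
\]
where $h'$ is the transpose of $h$, and so it lies in $A_{ab}$. Hence $\tau_\epsilon(g)\in A$ by Lemma \ref{lem_local}. For $\mathbf 1=(1,\dots,1)$, the inverse of $\tau_{\mathbf 1}(1)=\Phi_{\mathbf 1}y^{\mathbf 1}$ satisfies (a) and (b) as well.

Take an integer $l_0<\min\lambda_a$. For $l_0<l\le\max\lambda_a$, let $\epsilon(l)$ be the indicator function of $\{a\mid\lambda_a\ge l\}$. Then $\lambda=l_0\mathbf 1+\sum\epsilon(l)$ and $\Phi_\lambda=\Phi_{\mathbf 1}^{l_0}\prod\Phi_{\epsilon(l)}$. The product $\tau_{\mathbf 1}(1)^{l_0}\prod\tau_{\epsilon(l)}(g_l)$ is supported in $\Pi_\lambda$, and its coefficient at $\lambda$ is $\Phi_\lambda\prod g_l$. By \eqref{eq_seg}, the products $\prod g_l$ span $k[w]^{\fS_\lambda}$.

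If $G$ is not simply laced, we use the folding $G\to\widetilde G$ of type $B_r\subset D_{r+1}$, $C_r\subset A_{2r-1}$, $F_4\subset E_6$ or $G_2\subset D_4$ (see \cite[Section 10.3]{Sp}). The nodes of $\widetilde G$ are the pairs $(i,c)$ with $0\le c<t_i$. Two nodes $(i,c)$ and $(j,c')$ are adjacent if $i,j$ are adjacent and either $c=c'$ or $t_i\ne t_j$. The homomorphism $\varphi_i$ becomes $\prod_c\varphi_{(i,c)}$.

By Lemma \ref{lem_Z} (1) we get a morphism from $Z$ to the space of based maps for $\widetilde G$, with $Q_{(i,c)}=Q_i$ and $\chi_{(i,c)}(u)=\chi_i(u)$. At a general point of the image, only roots $w$ of distinct and pairwise non-adjacent colors coincide. There the functions $w,y$ are still coordinates by Lemma \ref{lem_fact}. So functions pull back by the substitution
\[
w_{(i,c),r}\mapsto w_{i,r},\qquad y_{(i,c),r}\mapsto y_{i,r}.
\]
Define $\tilde\lambda_{(i,c),r}=\lfloor(\lambda_{i,r}+c)/t_i\rfloor$. It is ordered, and its sum over $c$ is $\lambda_{i,r}$. The substitution maps $\Pi_{\tilde\lambda}$ to $\Pi_\lambda$, and $\tilde\lambda$ is the only point over $\lambda$. For integers $x,x'$ and $t\ge1$ we have
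\[
\sum_{c=0}^{t-1}\min\Bigl\{\Bigl\lfloor\frac{x+c}t\Bigr\rfloor,\Bigl\lfloor\frac{x'+c}t\Bigr\rfloor\Bigr\}=\min\{x,x'\}.
\]
We apply this with $(x,x')=(\lambda_a,\lambda_b)$ if $t_a=t_b=t$, and with $(x,x')=(\lambda_a,t\lambda_b)$ if $t_a=t>t_b=1$. It shows that $\Phi_{\tilde\lambda}$ is sent to $\pm\Phi_\lambda$. If $\lambda_{i,r}>\lambda_{i,r+1}$, then $\tilde\lambda_{(i,c),r}>\tilde\lambda_{(i,c),r+1}$ for some $c$. So by \eqref{eq_seg} the $\fS_{\tilde\lambda}$-invariant polynomials map onto $k[w]^{\fS_\lambda}$. Thus (2) follows from the simply laced case.

(3) Let $f\in A'$. By (1) and (2), we can subtract an element of $A$ from $f$ so that the leading exponent decreases and the support stays in the convex hull of $\Supp f$. After finitely many steps we reach zero.
\end{proof}

\subsection{A Frobenius splitting}
Assume that $k$ has characteristic $p>0$. Let $\phi$ be the additive map of the field $k(w,y)$ to itself such that $\phi(f^ph)=f\phi(h)$ and
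\[
\phi(w^\ell y^\lambda)=\begin{cases}w^{\ell/p}y^{\lambda/p}&\text{if $p$ divides $\ell$ and $\lambda$,}\\0&\text{otherwise.}\end{cases}
\]
In terms of the Cartier operator $\mathsf C$, we have $\mathsf C(f\Omega)=\phi(f)\Omega$ for the $\fS$-invariant form
\[
\Omega=\bigwedge_a\Bigl(\frac{dw_a}{w_a}\wedge\frac{dy_a}{y_a}\Bigr).
\]

\begin{lem}\label{lem_split}
It holds that $\phi(A)\subset A$.
\end{lem}

\begin{proof}
The map $\phi$ commutes with $\fS$ and preserves every localization of $k[w]$. Also $\phi(f)_\lambda=\phi(f_{p\lambda})$. So $\phi$ preserves $\call^\fS$, and it preserves condition (a) because $e_{ab}(p\lambda)=p\,e_{ab}(\lambda)$.

For (b), let $A_{ab}^+$ be the subring of $A_{ab}$ fixed by the transposition of $a,b$. It is a localization of the polynomial ring in
\[
w_a+w_b,\quad w_aw_b,\quad y_a+y_b,\quad w_ay_b+w_by_a,\quad w_c,\quad y_c\quad(c\ne a,b).
\]
The wedge product of the differentials of these variables is $\pm\rho_{ab}\,w_aw_b\prod_c(w_cy_c)\cdot\Omega$, which is a unit times $\Omega$. Thus $\Omega$ generates the top forms of $A_{ab}^+$. The Cartier operator preserves regular forms and commutes with separable field extensions. Hence $\phi(A_{ab}^+)\subset A_{ab}^+$. We conclude by Proposition \ref{prop_lead} (3).
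\end{proof}

\section{Divisors and their sections on $X$}\label{sec_div}

From now on all $\beta_i$ are positive. Let $H_i^\infty\in|H_i|$ be the zero divisor of $Q_i(\infty)$, the coefficient of $z^{\beta_i}$ in $Q_i$. Define $H_i^0$ in the same way. The evaluation at $\infty$ gives $M\setminus\bigcup H_i^\infty=U\times Z$. So $A$ is the ring of $U$-invariant regular functions on this open set. For a Laurent polynomial $f$ in $y$ over $k(w)$, set
\[
\deg_af=\max_\lambda\,\bigl(\deg_{w_a}f_\lambda+2\lambda_a\bigr).
\]

\begin{lem}\label{lem_div}
The prime divisors of $X$ outside $U\times Z$ are the $\Delta_i$ and the $H_i^\infty$. If $a$ has color $i$ and $0\ne f\in A$, then
\[
\ord_{\Delta_i}f=\min\{\lambda_a\mid\lambda\in\Supp f\},\qquad\ord_{H_i^\infty}f=-\deg_af .
\]
\end{lem}

\begin{proof}
A point of the closure of $M$ consists of base divisors of some degrees $\gamma_i$ and a morphism of degree $\beta-\gamma$. For fixed $\gamma$, these data form an irreducible variety of dimension $\dim M-\sum\gamma_i$. So a divisor in $X\setminus M$ dominates the stratum of some $\gamma=\alpha_i^\vee$. In particular it meets the open set $X^\circ$ where $\prod Q_i$ has $N$ distinct roots in $\A^1$.

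We claim that
\begin{equation}\label{eq_bigchart}
X^\circ\cong U\times(C\times\A^\Sigma)/\fS .
\end{equation}
The construction of $u$ from the elements $\sx_i(y_a/(z-w_a))$ in Lemma \ref{lem_fact} also makes sense when some $y_a$ vanish, and the $Q_i\,uv_i$ are still polynomials. This gives a morphism from the right hand side to the closure of $M$. Its inverse is given by the value at $\infty$, the roots of the $Q_i$, and the residues of the $R_i/Q_i$, where $R_i$ is the coordinate of weight $\omega_i-\alpha_i$. This proves the claim. Hence the boundary divisors are the $\Delta_i=\{\prod_ry_{i,r}=0\}$, and the first formula holds.

The divisor $H_i^\infty$ contains no $\Delta_j$, and on $M$ it is the preimage of a Schubert divisor under a locally trivial fibration with fiber $Z$. So it is prime. If we use $1/z$ in place of $z$, the coordinates become
\begin{equation}\label{eq_inv}
w'_b=1/w_b,\qquad y'_b=-y_b/w_b^2 .
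\end{equation}
In this chart $H_i^\infty$ is defined by $\prod_rw'_{i,r}=0$, which gives the second formula.
\end{proof}

\begin{lem}\label{lem_Cl}
Theorem \ref{thm_B} \textup{(1)} holds.
\end{lem}

\begin{proof}
The quotient $[M/G]$ is the open substack of a component of $\Bun_B(\P^1)$ where the induced $G$-bundle is trivial. Filter $U^+$ by a central series and rigidify along a large multiple of $\infty$. This presents the component as the quotient of an affine space by an extension of $T$ by a unipotent group. So $\Pic[M/G]$ is generated by the characters of $T$. Every line bundle on $M$ is $G$-linearizable, as $G$ is simply connected. Therefore $\Pic M$ is generated by the $H_i$, and $\Cl(X)$ by the $H_i$ and $\Delta_i$.

The relations come from the units of $A$. A unit has a single term $f_\lambda y^\lambda$. Condition (a) for it and for its inverse forces $\lambda_a/t_a=\lambda_b/t_b$ whenever the colors are adjacent. So $\lambda$ is an integral multiple of $t=(t_a)$. By Proposition \ref{prop_lead}, the units modulo $k^\times$ are exactly the powers of $\Phi_ty^t$. The divisor of this function is $\sum t_i\Delta_i-\sum(\beta,\alpha_i^\vee)H_i^\infty$ by Lemma \ref{lem_div}.
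\end{proof}

Fix $(\nu,\kappa)$ and put $D=D(\nu,\kappa)$. Dividing sections by $\prod Q_i(\infty)^{\nu_i}$ and using Lemma \ref{lem_div}, we get
\begin{equation}\label{eq_U}
H^0(X,D)^U=\bigl\{f\in A\bigm|\deg_af\le\nu_a\text{ and }\lambda_a\ge\kappa_a\text{ for all }a\in\Sigma,\ \lambda\in\Supp f\bigr\}.
\end{equation}
Since $e_{aa}(\lambda)=2\lambda_a$, we have $\deg_a(g\Phi_\lambda y^\lambda)=\deg_{w_a}g+\nu_a-m_a$. Set
\[
S_\lambda(\nu)=\{g\in k[w]^{\fS_\lambda}\mid\deg_{w_a}g\le m_a\text{ for all }a\}.
\]
By Proposition \ref{prop_lead} (1), the leading exponent $\lambda$ of an element of \eqref{eq_U} is admissible, and its coefficient lies in $S_\lambda(\nu)\Phi_\lambda$. We now prove the converse.

\begin{prop}\label{prop_lift}
Let $\lambda\in\Z^\Sigma$ be ordered and $g\in S_\lambda(\nu)$. Then there is $f\in A$ such that $\Supp f\subset\Pi_\lambda$, $f_\lambda=g\Phi_\lambda$, and $\deg_af\le\nu_a$ for all $a$.
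\end{prop}

\begin{proof}
We may assume $g\neq0$. Put $\mathbf w=\prod w_a$. By a \emph{lift} we mean an element of $A[\mathbf w^{-1}]$ which is supported in $\Pi_\lambda$ and has coefficient $g\Phi_\lambda$ at $\lambda$. Proposition \ref{prop_lead} gives a lift $f\in A$, which may violate the bounds on $\deg_a$.

\emph{Step 1. There is a lift $h$ with $\deg_ah\le\nu_a$ for all $a$.}
Let $\iota$ be the involution \eqref{eq_inv}. It preserves $A[\mathbf w^{-1}]$, which is the ring of $U$-invariant functions on $M\setminus\bigcup(H_i^0\cup H_i^\infty)$. We have
\[
\iota(\Phi_\lambda y^\lambda)=\pm\Phi_\lambda y^\lambda\prod w_a^{m_a-\nu_a}.
\]
By assumption, $g'=\iota(g)\prod w_a^{m_a}$ lies in $k[w]^{\fS_\lambda}$. Take $f'\in A$ supported in $\Pi_\lambda$ with $f'_\lambda=g'\Phi_\lambda$. Then $h=\pm\iota(f')\prod w_a^{\nu_a}$ is a lift. It satisfies the bounds because $f'$ has no pole along $w_a=0$.

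\emph{Step 2. The case of characteristic $p>0$.}
Choose $l\ge0$ with $\mathbf w^lh\in A$, and a power $q=p^e>l$. For a lift $f\in A$, put
\[
f^+=\phi^e(f^{q-1}h).
\]
By Lemma \ref{lem_split}, $f^+\in A[\mathbf w^{-1}]$. The product $f^{q-1}h$ is supported in $q\Pi_\lambda$, and its coefficient at the vertex $q\lambda$ is $(g\Phi_\lambda)^q$. So $f^+$ is again a lift.

Since $l<q$, we have $\phi^e(\mathbf w^{-l}k[w])\subset k[w]$, and hence $f^+\in\call$. Conditions (a) and (b) are not affected by powers of $\mathbf w$, so $A[\mathbf w^{-1}]\cap\call=A$. Thus $f^+\in A$.

By the definition of $\phi$ on monomials, $\deg_a\phi(F)\le(\deg_aF)/p$ for every $F$. Therefore
\[
\deg_af^+-\nu_a\le\frac{q-1}q\,(\deg_af-\nu_a).
\]
If the integer $\max_a(\deg_af-\nu_a)$ is positive, it strictly decreases when we replace $f$ by $f^+$. After finitely many replacements we obtain the required element.

\emph{Step 3. The case of characteristic zero.}
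Let $W$ be the space of $f\in A$ with $\Supp f\subset\Pi_\lambda$ and $\deg_af\le\nu_a$ for all $a$. Filtering by leading exponents, we get
\begin{equation}\label{eq_W}
\dim W\le\sum_{\lambda'}\dim S_{\lambda'}(\nu),
\end{equation}
where $\lambda'$ runs over the ordered lattice points of $\Pi_\lambda$. It suffices to prove that this is an equality. In positive characteristic it is one by Step 2, and the right hand side does not depend on $k$.

Apply Proposition \ref{prop_lead} (2) to each $\lambda'$ and each sum of an $\fS_{\lambda'}$-orbit of monomials. We obtain a family of elements defined over $\Z$. Over every $k$, it is a basis of the space of functions in $A$ supported in $\Pi_\lambda$. Expand $f\in W$ in this basis by subtracting leading terms one after another. At each step, the degrees $\deg_a$ of the remainder are bounded independently of $f$ and $k$. So only a fixed finite set of basis elements can occur.

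Multiply these by a fixed power of $\prod_{a<b}(w_a-w_b)$ to clear denominators. The conditions $\deg_af\le\nu_a$ then say that certain coefficients vanish. Hence $W$ is the kernel of an integer matrix which does not depend on $k$. Its dimension in characteristic zero equals its dimension in large characteristic, and so \eqref{eq_W} is an equality.
\end{proof}

If $\lambda$ satisfies ii), then $\lambda'_a\ge\kappa_a$ for all $\lambda'\in\Pi_\lambda$. So we have proved the following.

\begin{cor}\label{cor_gr}
The leading terms of the elements of $H^0(X,D)^U$ span the space $\bigoplus_\lambda S_\lambda(\nu)\Phi_\lambda y^\lambda$, where $\lambda\in\Z^\Sigma$ runs over the admissible vectors. In particular, there are only finitely many such $\lambda$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm_B}]
Part (1) is Lemma \ref{lem_Cl}. For (2) and (3), we first compute weights in Corollary \ref{cor_gr}.

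The $T$-weights of $Q_i(\infty)$, $w_a$ and $y_a$ are $-\omega_i$, $0$ and $\alpha_a$. So the summand of $\lambda$ has weight $-\mu$ with $\mu=\sum\nu_i\omega_i-\sum\lambda_a\alpha_a$. Hence $\mu$ is dominant, and $-\mu$ is the weight of the line $\nabla(\mu)^U$.

For the diagonal torus of $\SL_2$, with a suitable sign, $w_a$ and $y_a$ have weight $2$ and $Q_i(\infty)$ has weight $-\beta_i$. So $\Phi_\lambda y^\lambda\prod Q_i(\infty)^{\nu_i}$ has weight $\sum_{a,b}e_{ab}(\lambda)-\sum_a\nu_a=-\sum_am_a$. The space $S_\lambda(\nu)$ is the tensor product, over the blocks $K$, of the spaces of symmetric polynomials in $|K|$ variables of degree at most $m_K$ in each variable. Thus the summand of $\lambda$ has character $\prod_K\ch\Sym^{|K|}(\Sym^{m_K}k^2)$. In characteristic zero the theorem now follows from complete reducibility.

Let $k$ have characteristic $p$. Let $W$ be a finite dimensional $G$-module, and $n_\mu$ the multiplicity of $-\mu$ in $W^U$. Then $W$ has a filtration whose graded module embeds in $\bigoplus\nabla(\mu)^{\oplus n_\mu}$; see \cite[Section 15]{Gr}. So $\dim W\le\sum n_\mu\dim\nabla(\mu)$, and if equality holds then $W$ has a good filtration. We apply this to the $\SL_2$-weight spaces of $H^0(X,D)$. The numbers $n_\mu$ are the same as in characteristic zero. It is therefore enough to show that $h^0(X,D)$ is at least its value in characteristic zero.

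Consider $M$ over the ring of Witt vectors of $k$. Let $\Gamma$ be the module of sections of $\calo(\sum\nu_iH_i)$ on it whose expansion on $U\times C\times\G_m^\Sigma$ involves only monomials $y^\lambda$ with all $\lambda_a\ge\kappa_a$. By \eqref{eq_bigchart} and flat base change, the rank of $\Gamma$ is the value of $h^0$ in characteristic zero. Also $\Gamma/p\Gamma$ embeds in $H^0(X,D)$. The module $\Gamma$ is $p$-adically separated and the base ring is complete. So $\Gamma$ is generated by $h^0(X,D)$ elements, and we are done.
\end{proof}

\section{Projections to partial flag varieties}\label{sec_proj}

Throughout this section $\beta$ satisfies \eqref{eq_lift}.

\subsection{The projection to $X_P$}

\begin{lem}\label{lem_pr}
The map $M\to M_P$ is smooth and dominant, and its general fiber is irreducible. It extends to a morphism $\pr:X\to X_P$ with $\pr_*\calo_X=\calo_{X_P}$.
\end{lem}

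\begin{proof}
On a curve of degree $\beta$, the relative tangent bundle of $G/B\to G/P$ is filtered by line bundles of degrees $\langle\alpha,\beta\rangle>0$, where $\alpha$ runs over the positive roots of $L$. This gives the smoothness.

The stack $[M_P/G]$ is open in a component of the smooth stack $\Bun_P(\P^1)$. So $M_P$ is irreducible and smooth over $\Bun_L(\P^1)$. Each component of the latter has a dense open point $E$, and $\Aut E$ is smooth and connected \cite{Ra}. A general fiber of $M\to M_P$ is therefore the space $F$ of reductions of $E$ to $B\cap L$ of the given degree. Since $[F/\Aut E]$ is open in a component of $\Bun_{B\cap L}(\P^1)$, the space $F$ is irreducible.

Hence $k(X_P)$ is algebraically closed in $k(X)$. The projection of the ambient products induces $\pr$, and the last assertion holds since $X_P$ is normal.
\end{proof}

For an ordered $\lambda$, we write $x_a=\lambda_a/t_a$, and $\underline x_i=x_{i,\beta_i}$ for the smallest value on the color $i$.

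\begin{lem}\label{lem_ineq}
Let $\lambda$ be admissible for $(\nu,\kappa)$, and let $j\in J$. Then $\nu_j\ge(\beta,\alpha_j^\vee)\kappa_j/t_j$. If equality holds, then $\underline x_j=\kappa_j/t_j$, $m_{j,\beta_j}=0$, and $\underline x_i\ge\underline x_j$ for every $i$ adjacent to $j$.
\end{lem}

\begin{proof}
By definition,
\[
\nu_j=m_{j,\beta_j}+(\beta,\alpha_j^\vee)\underline x_j-\sum_b(\alpha_j^\vee,\alpha_b^\vee)\max\{\underline x_j-x_b,0\}.
\]
Only colors adjacent to $j$ contribute to the sum, and for them $(\alpha_j^\vee,\alpha_b^\vee)<0$. The lemma follows from ii), iii) and \eqref{eq_lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_P}]
For $i\notin J$, the Schubert line of type $i$ in $G/P$ has anticanonical degree $2-\langle2\rho_L,\alpha_i^\vee\rangle$, where $2\rho_L$ is the sum of the positive roots of $L$. This is $2$ for $i\notin J'$ and at least $3$ for $i\in J'$. Counting parameters as in Lemma \ref{lem_div}, we see that $\pr(\Delta_i)$ has codimension at least two for $i\in J'$. For $i\notin J\cup J'$ it is a divisor, because the smoothness in Lemma \ref{lem_pr} holds in degree $\beta-\alpha_i^\vee$ as well. The images of all other prime divisors of $X$ meet $M_P$.

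Let $X'_P$ be the smooth locus of $X_P\setminus\bigcup_{i\in J'}\pr(\Delta_i)$, and $X'=\pr^{-1}(X'_P)$. The prime divisors outside $X'$ are exactly the $\Delta_i$ with $i\in J'$. By Lemma \ref{lem_pr}, the pullback $\Cl(X_P)=\Pic(X'_P)\to\Cl(X')$ is injective, and
\begin{equation}\label{eq_pull}
H^0(X_P,D)=H^0(X',\pr^*D).
\end{equation}
The right hand side equals $H^0(X,D(\nu,\kappa))$ when $\kappa_i\ll0$ for $i\in J'$. So (2) follows from Theorem \ref{thm_B}.

We prove (1). If $\pr^*D=D(\nu,\kappa)$, then both $\pm D+l\sum_{i\notin J}H_i$ are effective for $l\gg0$. By (2) and Lemma \ref{lem_ineq}, there are $\ell_1,\dots,\ell_n\in\Q$ with
\begin{equation}\label{eq_ell}
\kappa_j=t_j\ell_s,\qquad\nu_j=(\beta,\alpha_j^\vee)\ell_s\qquad(j\in J_s).
\end{equation}
The classes which satisfy \eqref{eq_ell} are exactly the linear combinations of those listed in (1).

It remains to see that the listed classes lie in the image over $\Q$. This is clear for the $H_i$. For $i\notin J\cup J'$, the pullback of $\pr(\Delta_i)$ is a positive multiple of $\Delta_i$.

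For $\Theta_s$, consider the Lie algebra of the $s$-th simple factor of $L$. It defines a vector bundle on $G/P$, and so a bundle $\cale$ on $\P^1\times M_P$. Let $\pi$ be the second projection, and extend the class $-c_1(R\pi_*\cale(-1))$ to a class $\theta_s$ on $X_P$. On $\P^1\times M$, the bundle $\cale$ is filtered by trivial bundles and by the line bundles $\calo(\langle\alpha,\beta\rangle)\boxtimes\calo(\sum_i\langle\alpha,\alpha_i^\vee\rangle H_i)$, where $\alpha$ runs over the roots of $J_s$. So on $M$ we have
\[
\theta_s=-\sum_i\sum_\alpha\langle\alpha,\beta\rangle\langle\alpha,\alpha_i^\vee\rangle H_i=-k_s\sum_i(\beta^s,\alpha_i^\vee)H_i,
\]
where $k_s>0$ is the ratio of the Killing form of $J_s$ to $(\ ,\ )$. Thus $\pr^*\theta_s-k_s\Theta_s=D(0,\kappa)$ for some rational $\kappa$. This class satisfies \eqref{eq_ell}, so $\kappa_j=0$ for $j\in J$. Hence $\Theta_s$ lies in the image.
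\end{proof}

\subsection{Hyperquot schemes}
Let $G=\SL(V)$ and $I=\{1,\dots,\dim V-1\}$. The hyperquot scheme $\calq_P$ parametrizes flags of subsheaves $\cale_i\subset V\otimes\calo_{\P^1}$ of rank $i$ and degree $-d_i$ for $i\notin J$. It is a smooth projective compactification of $M_P$ \cite{CF}, and for maximal $P$ it is a Quot scheme as in \cite{It}. Laumon's resolution $\calq_B\to X$ is small by \cite{Ku}; the dimension count there is valid in any characteristic. So $\Pic(\calq_B)=\Cl(X)$, and the forgetful map $\calq_B\to\calq_P$ induces a map $\Pic(\calq_P)\to\Cl(X)$.

\begin{prop}\label{prop_HQ}
If a line bundle on $\calq_P$ is sent to $D(\nu,\kappa)$, then its space of sections has the character \eqref{eq_main}. In particular, $\Eff(\calq_P)$ is the preimage of $\Eff(X)$. The class $-c_1(\cale_i|_{\{\infty\}\times\calq_P})$ is sent to $H_i$, and $-c_1(R\pi_*\cale_i(-1))$ is sent to
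\[
\sum_{j<i}\Delta_j-\sum_{j\le i}(\beta_j-\beta_{j-1})(H_j-H_{j-1}),\qquad\text{where }\beta_0=0,\ H_0=0.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem_pr}, the direct image of $\calo_{\calq_B}$ is $\calo_{\calq_P}$. This gives the first two assertions. On $\P^1\times\calq_B$ we have $\det\cale_j=\calo(-\beta_j)\boxtimes\calo(-H_j)$. At a general point of $\Delta_j$, the chart \eqref{eq_bigchart} shows that the only degenerate map is $\cale_j/\cale_{j-1}\to\cale_{j+1}/\cale_{j-1}$, and that it is locally given by $(z-w_a,y_a)$. So, outside codimension two in $\calq_B$, the sheaf $\cale_{j+1}/\cale_j$ is its determinant twisted by the ideal of a subvariety which maps birationally onto $\Delta_j$. Adding the classes $-c_1(R\pi_*(\cale_j/\cale_{j-1})(-1))$ for $j\le i$, we get the formula.
\end{proof}

\section{Effective cones and Cox rings}\label{sec_cones}

\begin{proof}[Proof of Theorem \ref{thm_eff}]
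Every admissible $\lambda$ contributes a nonzero term to \eqref{eq_main}. Since $\mathcal C$ is rational polyhedral, (1) follows from Theorem \ref{thm_P}.

We prove (2). Note that $\varpi_s$ is dominant for $J_s$. Put $\varepsilon_s=(\eta_s,\varpi_s)\ge0$ and $E_s=\Theta_s+\varepsilon_sH_o$. Let $\delta>0$ be the square of the component of $\alpha_o^\vee$ orthogonal to the coroots of $J$. The relation in Theorem \ref{thm_B} (1) reads $\sum\Theta_s\sim d\delta H_o$. So the $E_s$ form a basis of $\Cl(X_P)_\Q$, and their sum is a positive multiple of $H_o$.

For $\xi\in\R$, set
\[
\Gamma(\xi)=\sum_b\min\{\xi,x_b\}\,\alpha_b^\vee,\qquad\gamma(\xi)=\sum_{x_b>\xi}\alpha_b^\vee,\qquad F_i(\xi)=\nu_i-(\Gamma(\xi),\alpha_i^\vee).
\]
Then $\gamma$ is the right derivative of $\Gamma$, and $m_a=F_i(x_a)$ if $a$ has color $i$.

First we show that $E_s$ is effective. Write $d\varpi_s-\eta_s=\sum_{j\in J_s}r_j\alpha_j^\vee$ with integers $r_j\ge0$. The coweight $\sum_{j\in J_s}(\beta_j-r_j)\alpha_j^\vee=\beta^s+\eta_s$ is strictly dominant, so $r_j<\beta_j$. Put $x_{j,r}=-1$ for $j\in J_s$ and $r>r_j$, and $x_a=0$ otherwise. Then $\Gamma(-1)=-\beta$ and $\Gamma(0)=-\beta^s-\eta_s$. We get
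\[
F_j(-1)=0,\quad F_j(0)=(\eta_s,\alpha_j^\vee)\ge0\quad(j\in J_s),\qquad F_i(0)=0\quad(i\notin J_s).
\]
So this vector is admissible for $E_s$.

Conversely, any rational class can be written as $D=\sum c_sE_s+hH_o$ with $\min c_s=0$. Assume that $D$ has an admissible vector. We have to show $h\ge0$. By Lemma \ref{lem_ineq}, for $j\in J_s$ we have $\underline x_j=-c_s$ and $F_j(-c_s)=0$. Moreover $\underline x_o\ge\max(-c_s)=0$.

The function $F_j$ is concave between consecutive points $x_{j,r}$, and non-decreasing after the largest one. So $F_j\ge0$ on $[-c_s,\infty)$, and its right derivative at $-c_s$ is non-negative. This means that $-\gamma(-c_s)^s$ is dominant.

Let $-c_s\le\xi<\underline x_o$. The coefficient of $\alpha_o^\vee$ in $\gamma(-c_s)$ and in $\gamma(\xi)$ is $d$. Hence $-\gamma(-c_s)^s$ is congruent to $d\varpi_s$, and in the dominance order
\[
-\gamma(\xi)^s\ \ge\ -\gamma(-c_s)^s\ \ge\ \eta_s .
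\]
In particular $(-\gamma(\xi)^s,\varpi_s)\ge\varepsilon_s$. Using $\Gamma(-c_s)^s=-c_s\beta^s$, we obtain
\[
0\le F_o(\underline x_o)=h+\sum_sc_s\varepsilon_s-d\delta\,\underline x_o-\sum_s\int_{-c_s}^{\underline x_o}(-\gamma(\xi)^s,\varpi_s)\,d\xi\le h .\qedhere
\]
\end{proof}

\begin{lem}\label{lem_fg}
The ring $\calr=\bigoplus_{\nu,\kappa\in\Z^I}H^0(X,D(\nu,\kappa))$ is finitely generated.
\end{lem}

\begin{proof}
By Corollary \ref{cor_gr}, the ring of leading terms of $\calr^U$ is
\[
\mathcal S=\bigoplus_{(\nu,\kappa,\lambda)}S_\lambda(\nu)\Phi_\lambda y^\lambda,
\]
where the sum is over the lattice points of $\mathcal C$. Define $\overline{\mathcal S}\supset\mathcal S$ in the same way, but without the $\fS_\lambda$-invariance. For ordered $\lambda,\lambda'$, the ratio $\Phi_\lambda\Phi_{\lambda'}/\Phi_{\lambda+\lambda'}$ is a polynomial. Since $\deg_a$ is additive, $\overline{\mathcal S}$ is a ring.

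Subdivide $\mathcal C$ into finitely many rational cones on which all $e_{ab}$ are linear. The part of $\overline{\mathcal S}$ over one of them is the semigroup algebra of the lattice points $(\nu,\kappa,\lambda,\ell)$ with $0\le\ell_a\le m_a$, where $\ell$ is the exponent of $w$. By Gordan's lemma each part is finitely generated, and hence so is $\overline{\mathcal S}$.

An element $g\Phi_\lambda y^\lambda$ of $\overline{\mathcal S}$ is a root of the polynomial $\prod_{\sigma\in\fS_\lambda}(Y-\sigma(g)\Phi_\lambda y^\lambda)$, whose coefficients lie in $\mathcal S$. So $\mathcal S$ is finitely generated by the Artin--Tate lemma. The graded pieces of $\calr^U$ are finite dimensional, so lifts of homogeneous generators of $\mathcal S$ generate $\calr^U$. Finally, a commutative algebra with a rational $G$-action is finitely generated if its ring of $U$-invariants is \cite[Theorem 16.2]{Gr}.
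\end{proof}

\begin{lem}\label{lem_Freg}
If $k$ has characteristic $p>0$, then $X$ is globally $F$-regular.
\end{lem}

\begin{proof}
Let $du$ be an invariant volume form on $U$. By Lemma \ref{lem_split}, $du\wedge\Omega$ has no zeros on $U\times Z$. It has simple poles along the $\Delta_i$ by \eqref{eq_bigchart}. Passing from $z$ to $1/z$ preserves $\Omega$ up to sign, and changes the $U$-coordinate by a translation depending on $(w,y)$. So the form also has simple poles along the $H_i^\infty$.

Let $h\in k[U]$ be the product of the lowest weight coordinates of the vectors $uv_i$. On $X$, the divisor of $h$ is $H^+-\sum H_i^\infty$, where $H^+$ is the translate of $\sum H_i^\infty$ by the longest element $w_0$ of the Weyl group. Hence $(du\wedge\Omega/h)^{1-p}$ is a section of $(1-p)K_X$ which vanishes along $E=H^+ +\sum\Delta_i$.

Up to a nonzero scalar, $(du/h)^{1-p}$ is the standard splitting of $G/B$ \cite[Theorem 2.3.1]{BK}, and $\Omega^{1-p}$ is the splitting $\phi$. Thus $\calo_X\to F_*\calo_X(E)$ splits.

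The open set $w_0(U\times Z)$ is affine by Lemma \ref{lem_Z}. So its complement has pure codimension one, and it equals $E$ by Lemma \ref{lem_div}. In particular $X\setminus E$ is smooth and affine. A normal variety with these two properties for some effective divisor $E$ is globally $F$-regular \cite[Theorem 3.9]{SS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_MDS}]
The group $\Cl(X_P)$ is finitely generated by Theorem \ref{thm_P}. Invert in $\calr$ the canonical sections of the $\Delta_i$ with $i\in J'$, and take the subring of those degrees whose class lies in the image of $\pr^*$. These degrees form a subgroup, so the resulting ring is finitely generated by Lemma \ref{lem_fg}. By \eqref{eq_pull}, it surjects onto the Cox ring of $X_P$. A full dimensional chamber of the movable cone whose closure contains an ample class of $X_P$ then gives a small $\Q$-factorialization $X_P^\dagger\to X_P$, which is a Mori dream space (see \cite{HK} and \cite[Chapter 3]{ADHL}).

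In positive characteristic, $X_P$ is globally $F$-regular by Lemma \ref{lem_Freg}, since $\pr_*\calo_X=\calo_{X_P}$. A globally $F$-regular projective variety is log Fano by \cite[Theorem 1.1]{SS}.

In characteristic zero, the reduction of $X_P$ modulo a large prime is the corresponding space in that characteristic. So $X_P$ and $X_P^\dagger$ are of globally $F$-regular type. A $\Q$-factorial Mori dream space of globally $F$-regular type is log Fano by \cite[Theorem 1.2]{GOST}. Hence $X_P^\dagger$ is log Fano, and so is its small contraction $X_P$.
\end{proof}

\end{document}
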